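\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\ta}{\mathrm{t}}
\newcommand{\ba}{\mathrm{b}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the cost of steady work from a thermal tape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider devices that extract work from a heat bath while writing on a thermal tape, and ask how much efficiency must be given up for a steady output. For arbitrary driving and feedback we sharpen the efficiency bound of Hoppenau and Engel by an explicit term. It depends on the long-time variance of the work and on the number $d$ of states that the device carries from one cell to the next. The term is positive below a threshold variance, above which the original bound can be attained. Explicit devices show that the least loss is of order $1/d^2$ in general and of order $1/d$ at maximum work, where we also find the best universal prefactor. Finally, we determine the exact infimum of the relative work variance for every tape and every $d$.
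\end{abstract}

\maketitle

\section{Introduction}

Stochastic thermodynamics \cite{Seifert2012} has made it possible to treat a stream of memory cells on the same footing as a heat bath. This has led to solvable models of Maxwell's demon \cite{Mandal2012}, to second laws for information reservoirs \cite{Deffner2013,Barato2014,Strasberg2017}, and to a theory of finite-state engines fed with structured input \cite{Boyd2016,Merhav2016,Merhav2026}. In parallel, the constancy of the output has been recognized as a figure of merit next to power and efficiency \cite{Barato2015,Pietzonka2018}.

Hoppenau and Engel \cite{Hoppenau2014} gave the cells of the tape energies and a temperature. They showed that the efficiency of any device working with such a {\em thermal tape} falls short of the Carnot value by a Kullback--Leibler divergence. Stronger bounds are known if the output is correlated \cite{Boyd2016,Merhav2016} or if the transition rates are time-independent \cite{Shiraishi2019,Chen2026}. For general driving, however, the bound is attained by a device without memory. This device passes the randomness of the tape on to the work source.

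The cost of removing these fluctuations is not covered by the known trade-offs. The relation between efficiency and constancy of steady-state engines \cite{Pietzonka2018} fails under cyclic driving \cite{Barato2016,Holubec2018}. Closest to our question are the trade-offs between dissipation and work fluctuations in a single run \cite{Funo2015,Funo2016,Richens2016}. They do not limit the long-time variance, because a device with memory can compensate in one cycle for the fluctuations of another. Results on collective and catalytic protocols \cite{Perarnau2019,Shiraishi2021,Boes2022,Lipka2024} concern the reliability of a single conversion.

In the present paper we bound the efficiency in terms of the long-time variance of the work and the size of the memory, with no restriction on the driving. The main result is Eq.~\eqref{eq:main}. It is complemented by a bound on the maximum work, Eq.~\eqref{eq:maxwork}, and by an uncertainty relation, Eq.~\eqref{eq:tur}. We first derive these inequalities for a general setup and then construct devices that show how sharp they are.

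\section{General model}

A classical device is coupled to a heat bath at temperature $T_\ba$, a work source, and a tape of independent $n$-level cells with energies $E(y)$, not all equal. The cells arrive with the Gibbs distribution $p$ at temperature $T_\ta<T_\ba$, meet the device one at a time, and leave with the single-cell distribution $r$. We denote by $q$ the Gibbs distribution of a cell at $T_\ba$ and set Boltzmann's constant to one. The fluctuating work {\em delivered} in one cycle is written as $T_\ba w$.

Between two cells the device is in one of $d$ states $x$ with free energies $-T_\ba\ln\gamma(x)$. Everything it carries over to the next cycle, including measurement records and counters, is part of $x$. Within a cycle we allow any driving, measurement and feedback, and any auxiliary system that is reset before the cycle ends. A cycle leading from $(x,y)$ to $(x',y')$ is described by a kernel $K$, the same for all cells. Our only further assumption is
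\begin{equation}\label{eq:K}
\sum_{x,y}\gamma(x)q(y)\!\int\! K(x',y',\diff w|x,y)\,\e^{w}\le\gamma(x')q(y')
\end{equation}
for all $x',y'$. This follows from microscopic reversibility \cite{Crooks1998,Alhambra2016}. Weighting a path with $\e^{Q/T_\ba}$, where $Q$ is the absorbed heat, gives the probability of the reversed path under the reversed protocol, and these probabilities add up to at most one.

Conversely, suppose that \eqref{eq:K} holds and that $w$ is a function of $z=(x,y)$ and $z'=(x',y')$. Then
\begin{equation}
R(z|z')=\frac{\gamma(x)q(y)}{\gamma(x')q(y')}K(z'|z)\,\e^{w}
\end{equation}
has total weight at most one, and the cycle is realized in the quasistatic limit by a standard protocol \cite{Aberg2013,Boyd2018}. A register with a single accessible state of zero energy is slowly deformed until its levels are $-T_\ba\ln K(\cdot|z)$. It is isolated, its levels are quenched to zero, and its content $z'$ is swapped with $z$. Its levels are then quenched to $-T_\ba\ln R(\cdot|z')$, with an extra level for the missing weight, and it is slowly returned to its initial form in contact with the bath. The slow steps connect equilibria of equal free energy and cost no work. The quenches and the swap together deliver $T_\ba w$.

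We study the stationary regime. Restricting $x$ to a closed class, we may take its Markov chain to be irreducible, with stationary distribution $\pi$. Averages are denoted by $\av{\cdot}$, and $\|a\|^2=\av{a^2}$. Let $Q_\ba$ and $Q_\ta$ be the mean energies taken per cycle from bath and tape, and $\Delta S_\ta$ the difference between the Shannon entropies of $r$ and $p$. With $T_\ba\av w=Q_\ba+Q_\ta$ the entropy production is
\begin{equation}\label{eq:Sigma}
\Sigma\equiv\Delta S_\ta-\frac{Q_\ba}{T_\ba}=D[p|q]-D[r|q]-\av w ,
\end{equation}
where $D$ is the Kullback--Leibler divergence. Since $-Q_\ta=T_\ta(\Delta S_\ta+D[r|p])$, the efficiency for $Q_\ba>0$ is
\begin{equation}\label{eq:eta}
\begin{split}
\eta&\equiv\frac{T_\ba\av w}{Q_\ba}=\eta_\mathrm{max}-\frac{T_\ta}{Q_\ba}\Sigma,\\
\eta_\mathrm{max}&=1-\frac{T_\ta}{T_\ba}-\frac{T_\ta}{Q_\ba}D[r|p].
\end{split}
\end{equation}
The bound of Ref.~\cite{Hoppenau2014} is $\eta\le\eta_\mathrm{max}$, i.e., $\Sigma\ge0$.

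The entropy production is the average of
\begin{equation}\label{eq:s}
s=\ln\frac{p(y)}{q(y)}-\ln\frac{r(y')}{q(y')}-w+u(x)-u(x'),
\end{equation}
with $u=\ln(\pi/\gamma)$. If $P(x',y')$ is the joint distribution after a cycle, \eqref{eq:K} gives $P(x',y')\av{\e^{-s}|x',y'}\le\pi(x')r(y')$. Summing over $y'$ and applying Jensen's inequality yield, respectively,
\begin{equation}\label{eq:FT}
\av{\e^{-s}|x'}\le1,\qquad I\le\Sigma,
\end{equation}
where $I$ is the mutual information between $x'$ and $y'$.

The fluctuations of the free energy of the incoming and outgoing cells are
\begin{equation}
\begin{split}
f&=\ln[p(y)/q(y)]-D[p|q],\\
g&=\ln[r(y')/q(y')]-D[r|q].
\end{split}
\end{equation}
We denote their standard deviations by $\sigma_f$ and $\sigma_g$, and the differences between their largest and smallest values by $A$ and $B$. In particular,
\begin{equation}
A=\Big(\frac1{T_\ta}-\frac1{T_\ba}\Big)(E_\mathrm{max}-E_\mathrm{min}),
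\end{equation}
and $\sigma_f^2$ is $(1-T_\ta/T_\ba)^2$ times the heat capacity of a cell at $T_\ta$.

The constancy of the device is measured by
\begin{equation}
V=\lim_{\nu\to\infty}\frac1\nu\,\mathrm{Var}(w_1+\dots+w_\nu),
\end{equation}
which we assume to be finite. The long-time variance $V_a$ of any square-integrable cycle variable $a$ is defined in the same way. By irreducibility there is a function $h$ such that
\begin{equation}\label{eq:xi}
\xi_a=a-\av a-h(x')+h(x)\quad\text{obeys}\quad\av{\xi_a|x}=0 .
\end{equation}
The $\xi_a$ of different cycles are uncorrelated, and hence $V_a=\|\xi_a\|^2$.

\section{Bounds for finite memory}

We need two estimates. The first limits the correlation of $s$ with other variables. Put $\bar s=s$ for $s\le0$ and $\bar s=1-\e^{-s}$ for $s>0$. Then $1-\e^{-s}\le\bar s\le s$ and $\bar s^2\le2(s-1+\e^{-s})$. From \eqref{eq:FT} we get $\av{\bar s|x'}\ge0$ and $\|\bar s\|^2\le2\Sigma$. For a variable $Y\le Y_\mathrm{max}$ we write
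\begin{equation}
sY=\bar s\,(Y-\av{Y|x'})+\bar s\,\av{Y|x'}+(s-\bar s)Y .
\end{equation}
The last two terms have averages of at most $Y_\mathrm{max}\av{\bar s}$ and $Y_\mathrm{max}\av{s-\bar s}$, so that
\begin{equation}\label{eq:sY}
\av{sY}\le\sqrt{2\Sigma}\,\big\|Y-\av{Y|x'}\big\|+Y_\mathrm{max}\Sigma .
\end{equation}

The second estimate limits how much of a fluctuation $d$ states can remember. Let $\zeta$ be a bounded cycle variable with $\av{\zeta|x}=0$. By irreducibility there is a unique function $\phi$, linear in $\zeta$, with $\av\phi=0$ and
\begin{equation}\label{eq:phi}
\av{Z|x'}=\phi(x'),\qquad Z\equiv\phi(x)+\zeta .
\end{equation}
Clearly $\av Z=0$ and $\av{Z|x}=\phi(x)$. Therefore
\begin{equation}\label{eq:cob}
\av{[h(x')-h(x)]Z}=0,\qquad\|Z-\phi(x')\|=\|\zeta\|
\end{equation}
for every function $h$. Together with \eqref{eq:xi} this gives
\begin{equation}\label{eq:FRI}
\av{aZ}=\av{\xi_a\zeta},\qquad|\av{aZ}|\le\sqrt{V_a}\,\|\zeta\|,
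\end{equation}
a form of the fluctuation--response inequality \cite{Dechant2020}. Multiplying \eqref{eq:s} by $Z$ we also find
\begin{equation}\label{eq:balance}
\av{fZ}=\av{wZ}+\av{gZ}+\av{sZ}.
\end{equation}

To bound $Z$ we adapt the cut argument that Hellman and Cover used for hypothesis testing with finite memory \cite{Hellman1970}; see also \cite{Owen2020}. Let $\phi_1<\phi_2<\dots$ be the distinct values of $\phi$, and $F_j$ the probability of $\phi\le\phi_j$. Suppose that $-c_jA_-\le\zeta\le c_jA_+$ whenever $\phi(x)=\phi_j$, with $A_\pm\ge0$ and $1\ge c_1\ge c_2\ge\dots\ge0$. Put $U_j=\max_{i\le j}(\phi_i+c_iA_+)$.

Transitions into and out of the set $\{\phi>\phi_j\}$ have the same positive probability. By \eqref{eq:cob}, with $h$ the indicator of this set, they also have the same mean of $Z$. The former have $Z\le U_j$ and the latter $Z\ge\phi_{j+1}-c_{j+1}A_-$. Hence
\begin{equation}\label{eq:cut}
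\phi_{j+1}-c_{j+1}A_-\le U_j ,
\end{equation}
and $U_{j+1}-U_j\le c_{j+1}(A_++A_-)$. The largest $U_j$ equals $\av U+\sum_jF_j(U_{j+1}-U_j)$, and $\av U\le A_+$ because $U_j\le\phi_j+A_+$. We conclude that
\begin{equation}\label{eq:Zmax}
Z\le(A_++A_-)\Big(1+\sum_jc_{j+1}F_j\Big),
\end{equation}
where the sum has at most $d-1$ terms.

If $\zeta$ stays in an interval of length $L$, we may take $c_j=1$. Then \eqref{eq:cut} shows that $\phi$ varies by at most $(d-1)L$, and
\begin{equation}\label{eq:range}
\|\phi\|\le(d-1)L/2,\qquad|Z|\le dL .
\end{equation}
Read backwards in time, the cycles again form a stationary Markov chain with the same long-time variances. Equations~\eqref{eq:phi}--\eqref{eq:range} therefore also hold with $x$ and $x'$ interchanged.

We now bound the efficiency. Let $\delta(x')=\av{g|x'}$. Pinsker's inequality and \eqref{eq:FT} give $\|\delta\|\le B\sqrt{I/2}\le B\sqrt{\Sigma/2}$.

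For $\sigma_f\ge\sigma_g$ we choose $\zeta=f$, so that $L=A$ and $\av{fZ}=\sigma_f^2$. By \eqref{eq:cob}, $\av{gZ}\le\sigma_g\sigma_f+\|\delta\|\|\phi\|$. Inserting this, \eqref{eq:sY}, \eqref{eq:FRI} and \eqref{eq:range} into \eqref{eq:balance} gives
\begin{equation}\label{eq:case1}
\begin{split}
\sigma_f^2\le{}&\sigma_f\big(\sigma_g+\sqrt V+\sqrt{2\Sigma}\big)\\
&+dA\big(\Sigma+B\sqrt{\Sigma/8}\big).
\end{split}
\end{equation}

For $\sigma_g>\sigma_f$ we use the backward version with $\zeta=g-\delta(x')$ and $Z=\phi(x')+\zeta$. Now $L=2B$ and $\|\zeta\|^2=\sigma_g^2-\|\delta\|^2$. Since $\|\delta\|\le B$,
\begin{equation}
\av{gZ}=\|\zeta\|^2+\av{\delta\phi}\ge\sigma_g^2-dB\|\delta\| .
\end{equation}
Applying \eqref{eq:FRI} to $f$ and $w$, and \eqref{eq:sY} to $Y=-Z$, we obtain from \eqref{eq:balance}
\begin{equation}\label{eq:case2}
\begin{split}
\sigma_g^2\le{}&\sigma_g\big(\sigma_f+\sqrt V+\sqrt{2\Sigma}\big)\\
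&+2dB\big(\Sigma+B\sqrt{\Sigma/8}\big).
\end{split}
\end{equation}

Put $\ell=A/\sigma_f$ in the first case, $\ell=2B/\sigma_g$ in the second, and
\begin{equation}
\Delta=\max\big\{0,\,|\sigma_f-\sigma_g|-\sqrt V\big\}.
\end{equation}
Both cases then read $\Delta-d\ell\Sigma\le(1+d\ell B/4)\sqrt{2\Sigma}$. If the left side is nonnegative we square it and drop the term in $\Sigma^2$. Otherwise $\Sigma>\Delta/(d\ell)$. Either way,
\begin{equation}\label{eq:Sigmabound}
\Sigma\ge\frac12\,\frac{\Delta^2}{(1+d\ell B/4)^2+d\ell\Delta},
\end{equation}
and with \eqref{eq:eta} we arrive at
\begin{equation}\label{eq:main}
\eta\le\eta_\mathrm{max}-\frac{T_\ta}{2Q_\ba}\,\frac{\Delta^2}{(1+d\ell B/4)^2+d\ell\Delta}.
\end{equation}

Besides $V$ and $d$, this bound involves only the data that already enter $\eta_\mathrm{max}$. It is strictly stronger than $\eta\le\eta_\mathrm{max}$ whenever $V<(\sigma_f-\sigma_g)^2$. Outgoing cells can carry away fluctuations of size $\sigma_g$ for free, and the mismatch must either appear in the work or be paid for by dissipation. In the ideal tape limit of Ref.~\cite{Hoppenau2014}, where $q$ becomes uniform and $Q_\ta\to0$, Eq.~\eqref{eq:Sigmabound} still holds and lowers the work below $T_\ba\Delta S_\ta$.

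Next we leave $r$ free and ask for the maximum work. The deficit $\Omega=D[p|q]-\av w$ is the average of $s_0=s+\ln[r(y')/q(y')]$. By \eqref{eq:K} we again have $\av{\e^{-s_0}|x'}\le1$, so that \eqref{eq:sY} holds for $s_0$ and $\Omega$. We take $\zeta=c(x)f$ with $0\le c\le1$. From $\|\xi_w-\zeta\|^2\ge0$ and $\av{wZ}=\sigma_f^2\av c-\av{s_0Z}$ it follows that
\begin{equation}\label{eq:dual}
V\ge\sigma_f^2\av{2c-c^2}-2\sigma_f\sqrt{2\Omega}-2\Omega\max Z .
\end{equation}

The weight $c$ is chosen self-consistently. Fix $0<\mu\le1$ and put $\hat c(t)=\min\{1,\mu/t\}$ with $\hat c(0)=1$. To each ordering of the states we assign the function $\hat c(t_x)$, where $t_x$ is the probability of the states preceding $x$. Given $c$, consider the convex hull of the functions assigned to those orderings along which the resulting $\phi$ does not decrease. This set is nonempty, and its graph is closed because $\phi$ is continuous in $c$. By Kakutani's fixed point theorem some $c$ belongs to its own set.

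For this $c$ the cut argument applies with $c_j=\hat c(F_{j-1})$ and $F_0=0$. Since $c_{j+1}F_j\le\mu$, Eq.~\eqref{eq:Zmax} gives $Z\le A[1+\mu(d-1)]$. Moreover, $\hat c$ is nonincreasing and $2c-c^2$ is increasing and concave on $[0,1]$. Hence $\av{2c-c^2}\ge\int_0^1(2\hat c-\hat c^2)\,\diff t=\mu^2-2\mu\ln\mu$. For every device and every $\mu$ we thus have
\begin{equation}\label{eq:finite}
\begin{split}
V\ge{}&\sigma_f^2(\mu^2-2\mu\ln\mu)-2\sigma_f\sqrt{2\Omega}\\
&-2A\Omega\,[1+\mu(d-1)] .
\end{split}
\end{equation}

Let $\Omega_d$ be the infimum of $\Omega$ over devices with at most $d$ states and variance at most $V$, where $0<V<\sigma_f^2$. Along any sequence with bounded $d\Omega$ we have $\Omega\to0$. The choice $\mu=1-m$ in \eqref{eq:finite} then yields
\begin{equation}\label{eq:maxwork}
\liminf_{d\to\infty}\,d\,\Omega_d\ge\frac{\sigma_f^2}{A}\Lambda(m),\qquad m=\frac{\sqrt{\sigma_f^2-V}}{\sigma_f},
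\end{equation}
with $\Lambda(m)=-\ln(1-m)-m$.

Finally we ask how steady the work can be if dissipation is of no concern. Assume $\av w>0$ and feed the same device with a tape distributed as $q$. Its stationary distribution is then $\rho(x)\pi(x)$ for some $\rho>0$, and its mean work is at most zero by \eqref{eq:Sigma}. Averaging $\xi_w$ in this process and using $\av{\xi_w|x}=0$ gives
\begin{equation}
\av w\le\Big\langle\xi_w\,\rho(x)\Big[1-\frac{q(y)}{p(y)}\Big]\Big\rangle\le\sqrt{V\av{\rho^2}\chi^2},
\end{equation}
where $\chi^2=\sum_y[q(y)-p(y)]^2/p(y)$.

Let $\rho_1<\rho_2<\dots$ be the distinct values of $\rho$. The flows into and out of $\{\rho>\rho_j\}$ balance for both tapes. Therefore $\rho_{j+1}\min(q/p)\le\rho_j\max(q/p)$ and $\rho_\mathrm{max}\le\e^{(d-1)A}\rho_\mathrm{min}$, which is the Hellman--Cover bound \cite{Hellman1970}. From $\av\rho=1$ and $(\rho_\mathrm{max}-\rho)(\rho-\rho_\mathrm{min})\ge0$ we get
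\begin{equation}
\av{\rho^2}\le\rho_\mathrm{max}+\rho_\mathrm{min}-\rho_\mathrm{max}\rho_\mathrm{min}\le\frac{(\rho_\mathrm{max}+\rho_\mathrm{min})^2}{4\rho_\mathrm{max}\rho_\mathrm{min}},
\end{equation}
and hence
\begin{equation}\label{eq:tur}
\frac{V}{\av w^2}\ge\frac1{\chi^2\cosh^2[(d-1)A/2]} .
\end{equation}
No finite device can therefore turn a thermal tape into work with $V=0$, in contrast to cyclic engines between two ideal baths \cite{Holubec2018}.

\section{Devices with storage}

In this section we show that the threshold in \eqref{eq:main} is exact and that the dependence on $d$ has the right order. We prescribe $r$ and denote by $\Sigma_d$ the infimum of $\Sigma$ over devices with at most $d$ states and variance at most $V$.

The first device stores symbols. Its state consists of the $i<M$ symbols read in the current block of length $M$ and of $M-i$ symbols waiting to be written. In each cycle it stores $y$ and writes the next waiting symbol. When a block is complete, it is replaced by $M$ new waiting symbols. These are distributed independently as $r$, but coupled to the block such that the sums of $f$ and of $g$ lie at the same quantile. The construction combines the clocked blocks of Ref.~\cite{Shiraishi2021} with the matching of fluctuations known as resource resonance \cite{Korzekwa2019}.

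In the stationary state $y'$ is independent of $x'$. Hence $\gamma=\pi$ and $w=\ln[p(y)/q(y)]-\ln[r(y')/q(y')]$ satisfy \eqref{eq:K}, and $\Sigma=0$. Different blocks are independent, so that the variance is $\av{(\sum f-\sum g)^2}/M$. Both sums, divided by $\sqrt M$, converge to Gaussians in distribution and in second moment. Their quantile functions then converge in mean square, and the variance tends to $(\sigma_f-\sigma_g)^2$.

The second device stores energy. We first assume $\sigma_g>0$. The states are $x=-N,\dots,N$, and there are three parameters $0<b\le\sigma_g^2/B$, $0<\epsilon<1$ and $k>0$. Let $\psi(t)$ be a smooth function with values in $[0,1-\epsilon]$ that equals $1-\epsilon$ for $|t|\le1/2$ and vanishes for $|t|\ge3/4$. For large $N$, each cycle takes one of three forms.

(i) With probability $\psi(x/N)$ the device draws $y'$ from $r$ and moves by an integer $j$. This integer is obtained by rounding $(f-g)/b$ up or down at random without bias. It obeys $|j|\le J\equiv1+(A+B)/b$.

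(ii) With probability $k|x|/N^2$ it moves one step towards the origin and draws $y'$ from $r(y')[1+\mathrm{sgn}(x)\,bg/\sigma_g^2]$.

(iii) Otherwise it stays in place and draws $y'$ from $r$.

These rules give
\begin{equation}\label{eq:drift}
\av{x'-x|x}=-\frac{kx}{N^2},\qquad\av{g|x}=\frac{bkx}{N^2}.
\end{equation}
Stationarity of $x$ implies $\av x=0$, so that the outgoing distribution is exactly $r$. Stationarity of $x^2$ implies $2k\av{x^2}\le J^2N^2$, so that $|x|>N/2$ has probability at most $2J^2/k$.

We set $\gamma=1$ and
\begin{equation}
\begin{split}
w&=\ln\frac{p(y)}{q(y)}-\ln\frac{r(y')}{q(y')}-\vartheta,\\
\vartheta&=\ln\Pi(x',y')+\omega(x),\\
\Pi(x',y')&=\frac1{r(y')}\sum_{|x|\le N+1}\sum_yp(y)K(x',y'|x,y).
\end{split}
\end{equation}
Here the rules are extended to $x=\pm(N+1)$, which only increases $\Pi$. Condition \eqref{eq:K} then holds for any $\omega\ge0$. Expanding $\psi((x'-j)/N)$ and using $\av{j|y'}=-g/b$ in case (i), we find
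\begin{equation}
\begin{split}
\Pi(x',y')&=1+\alpha(x')g+O(N^{-2}),\\
\alpha(x)&=\frac{\psi'(x/N)}{bN}+\frac{bkx}{\sigma_g^2N^2}.
\end{split}
\end{equation}
All error terms are uniform in the states at fixed $b,\epsilon,k$.

Since $\alpha=O(N^{-1})$ and $\alpha(x')-\alpha(x)=O(N^{-2})$, we have $\ln\Pi=\alpha(x)g+O(N^{-2})$. By \eqref{eq:drift} there is a constant $C$ with $|\av{\ln\Pi|x}|\le C/N^2$. We choose $\omega\ge0$ such that $\av{\vartheta|x}=C/N^2$ for all $x$. Then $\Sigma=C/N^2$, and \eqref{eq:xi} is solved by $h(x)=bx$:
\begin{equation}\label{eq:xistorage}
\xi_w=f-g-b(x'-x)-(\vartheta-\Sigma).
\end{equation}
The last term is $O(N^{-1})$, and in case (i) the remaining terms reduce to a rounding error. Hence
\begin{equation}
\|\xi_w\|^2\le\frac{b^2}4+(A+B+b)^2\Big(\epsilon+\frac{2J^2}k\Big)+O(N^{-1}).
\end{equation}
This falls below any $V>0$ if we first take $b$ and $\epsilon$ small, then $k$ large, and then $N$ large.

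For $\sigma_g=0$ we take any $b>0$ and draw $y'$ from $r$ also in case (ii). Now $\Pi=1+O(N^{-2})$, and we choose $\omega\ge0$ such that $\av{\vartheta|x}=[C+bk(N+x)]/N^2$. Equation~\eqref{eq:xistorage} and the estimate of the variance remain valid, while $\Sigma=bk/N+C/N^2$.

Together with \eqref{eq:Sigmabound} we have shown that, for fixed $V>0$ and large $d$,
\begin{equation}\label{eq:regimes}
\Sigma_d=\begin{cases}
0, & V>(\sigma_f-\sigma_g)^2,\\
\Theta(d^{-2}), & V<(\sigma_f-\sigma_g)^2,\ \sigma_g>0,\\
\Theta(d^{-1}), & V<\sigma_f^2,\ \sigma_g=0.
\end{cases}
\end{equation}

The two exponents have a simple origin. Keeping the stored energy away from its limits requires a drift of order $1/d$. If the outgoing cells still carry free energy, a slight modulation of their distribution supplies this drift at a quadratic cost. A similar mechanism governs the trade-off between power and delay in buffered communication \cite{Berry2002}. At maximum work, $r=q$, the modulation has no first-order effect, and the surplus must be dissipated.

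\section{Device with overflow}

We now turn to the constants in \eqref{eq:maxwork} and \eqref{eq:tur}. Let $p_+$ and $p_-$ be the probabilities that an incoming cell has the lowest and the highest energy, and put $\kappa=\min\{p_+,p_-\}$. The device is a ladder with states $j=1,\dots,d$ and prescribed weights $\pi_j>0$. We write $F_j=\pi_1+\dots+\pi_j$ and $\Phi_j=\kappa\min\{\pi_j,\pi_{j+1}\}$.

On a cell of lowest energy the device steps from $j$ to $j+1$ with probability $\Phi_j/(\pi_jp_+)$. On a cell of highest energy it steps from $j+1$ to $j$ with probability $\Phi_j/(\pi_{j+1}p_-)$. Otherwise it stays. The flow in each direction is $\Phi_j$, so that $\pi$ is stationary. The outgoing symbol is drawn independently from $q$.

We first take $\gamma=\pi$ and $w=\ln[p(y)/q(y)]-\omega(x)$, where $\omega$ equals $\Omega/\pi_d$ on the top rung and vanishes elsewhere. This satisfies \eqref{eq:K} and has deficit $\Omega$. As in a finite queue, whose losses are known to reduce the variance of its output \cite{Nazarathy2008}, the device wastes work only when it is full.

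Equation~\eqref{eq:xi} is solved by $h_{j+1}-h_j=\Omega F_j/\Phi_j$. The variable $\xi_w$ is $f-h(x')+h(x)$ minus its conditional mean given $x$. Therefore
\begin{equation}\label{eq:Vladder}
\|\xi_w\|^2\le\sigma_f^2-2A\Omega\sum_{j<d}F_j+2\Omega^2\sum_{j<d}\frac{F_j^2}{\Phi_j}.
\end{equation}
Fix $0<m_*<1$, put $\mu=1-m_*$ and $v(F)=1-\mu/F$, and define
\begin{equation}
t(F)=\frac1{\Lambda(m_*)}\int_\mu^F\frac{v(\tilde F)}{\tilde F}\,\diff\tilde F,\qquad\mu\le F\le1 .
\end{equation}
This function increases from $0$ to $1$, and we determine $F_j$ by $t(F_j)=(j-1)/(d-1)$. By the mean value theorem $\kappa/\Phi_j=d\,[t'(F_j)+o(1)]$ uniformly in $j$. The sums in \eqref{eq:Vladder} thus become Riemann sums. With $\sigma_*^2=\kappa A^2/2$ and $\Omega=\sigma_*^2\Lambda(m_*)/(dA)$, the right side of \eqref{eq:Vladder} tends to
\begin{equation}
\sigma_f^2-\sigma_*^2\int_\mu^1(2v-v^2)\,\diff F=\sigma_f^2-\sigma_*^2m_*^2 .
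\end{equation}
Since $\Lambda$ is continuous, we obtain for $0<\sigma_f^2-V<\sigma_*^2$
\begin{equation}\label{eq:upper}
\limsup_{d\to\infty}\,d\,\Omega_d\le\frac{\sigma_*^2}{A}\Lambda(m_*),\qquad m_*=\frac{\sqrt{\sigma_f^2-V}}{\sigma_*}.
\end{equation}

This is \eqref{eq:maxwork} with $\sigma_*$ in place of $\sigma_f$ in the prefactor and in the denominator of $m$. For a tape with two distinct energies and $p_+=p_-=1/2$ we have $\sigma_*=\sigma_f$. Such a tape is realized with a degenerate upper level. Its maximum work is
\begin{equation}\label{eq:exact}
\av w_\mathrm{max}=D[p|q]+\frac{\sigma_f^2}{dA}\big[\ln(1-m)+m\big]+o(d^{-1})
\end{equation}
for all $0<V<\sigma_f^2$, so that \eqref{eq:maxwork} cannot be improved in general. For the two-level tape of Ref.~\cite{Hoppenau2014} with gap $\varepsilon T_\ta$ we find $\sigma_*^2/\sigma_f^2=(1+\e^{-\varepsilon})/2$. For {\em every} tape the two bounds agree to leading order as $V\to\sigma_f^2$, where both behave as $(\sigma_f^2-V)/(2A)$.

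The same ladder shows that \eqref{eq:tur} is sharp. If it is fed with the tape $q$, detailed balance gives $\rho(j)/\rho(j+1)=\e^A$ for any choice of $\pi$. Following Ref.~\cite{Hellman1970}, we concentrate $\pi$ on the two ends, with $\pi_d/\pi_1=\e^{(d-1)A}$. Then $\av{\rho^2}$ approaches $\cosh^2[(d-1)A/2]$. We define
\begin{equation}
a(x,y)=\av{\rho^2}\chi^2+\rho(x)\Big[1-\frac{q(y)}{p(y)}\Big].
\end{equation}
For the tape $q$ the mean of $a$ vanishes. For the tape $p$ both $\av{a|x}$ and $V_a$ equal $\av{\rho^2}\chi^2$.

Let $\lambda(\theta)$ and $\gamma$ be the Perron root and the left Perron vector of the matrix $\sum_yq(y)K(x'|x,y)\,\e^{\theta a(x,y)}$. With this $\gamma$, the work $w=\theta a-\ln\lambda(\theta)$ satisfies \eqref{eq:K} with equality. The derivative of $\ln\lambda$ at $\theta=0$ is the mean of $a$ for the tape $q$, and hence $\ln\lambda=O(\theta^2)$. For $\theta\to0^+$ we get $\av w>0$ and $V/\av w^2\to1/(\av{\rho^2}\chi^2)$. The right side of \eqref{eq:tur} is therefore the exact infimum for all $d$, all spectra and all temperatures $T_\ta<T_\ba$. The ladder approaches it at vanishing work.

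\section{Summary}

A thermal tape supplies free energy in random portions. A device that delivers it steadily has to store the fluctuations, and a finite store cannot be operated reversibly. We have turned this observation into a bound on the efficiency that holds for arbitrary driving and feedback. It improves on the bound of Hoppenau and Engel precisely in the range of variances in which that bound cannot be attained, leaving aside the threshold itself.

Explicit devices show that the least loss decreases as $1/d^2$ while the outgoing tape still carries fluctuating free energy, and as $1/d$ at maximum work. In the latter case we determined the prefactor for balanced tapes at all variances, and for all tapes close to the threshold. The smallest relative variance is known exactly for every tape and falls exponentially with $d$.

The prefactor of the $1/d^2$ law remains open, as does that of the $1/d$ law for general tapes away from the threshold. Our bounds hold for any duration of the cycle, whereas the devices that approach them are quasistatic. At finite speed one may therefore expect further losses.

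\end{document}
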